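\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rk}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{core}[theo]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
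\newtheorem{step}{Step}

\title{Prescribed Iwasawa invariants, anticyclotomic extensions, and abelian class field towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. Iwasawa attached invariants $\lambda$ and $\mu$ to every $\Z_p$-extension of a number field, and Ozaki asked whether all pairs of non-negative integers arise in this way. We prove that they do, for every $p$. To prescribe $\lambda$, we construct anticyclotomic $\Z_p^t$-extensions of CM fields, for all $t$, which have procyclic inertia groups and no unramified $p$-extension. To prescribe $\mu$, we make a tame base change of degree $p$ which leaves $\lambda$ unchanged. When $\mu=0$ and $\lambda>0$, the invariant $\nu$ may also be taken to be any integer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $p$ be a prime, let $k$ be a number field, and let $k_\infty/k$ be a $\Z_p$-extension with layers $k_n$. By a theorem of Iwasawa \cite{Iw59}, there are integers $\lambda\geq0$, $\mu\geq 0$, and $\nu$ such that the class numbers satisfy:
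\begin{equation}\label{formula}
\ord_p h(k_n)=\lambda n+\mu p^n+\nu\qquad\text{for all large }n.
\end{equation}
In \cite{Oz04}, Ozaki asked whether every pair of non-negative integers occurs as $(\lambda,\mu)$ for some $\Z_p$-extension. We show that the answer is yes, for every prime $p$.

Write $\Gamma=\Gal(k_\infty/k)$ and $\Lambda=\Z_p[[\Gamma]]\simeq\Z_p[[T]]$. The Iwasawa module $X(k_\infty)$ is the Galois group of the maximal unramified abelian pro-$p$ extension of $k_\infty$. It is a finitely generated torsion $\Lambda$-module, and $\lambda$ and $\mu$ are its structure invariants \cite[Chapter 13]{Wa}. Our main result is the following.

\begin{theo}\label{A}
Let $p$ be any prime and let $l,m\geq0$ be integers. There exist number fields $k$, of arbitrarily large degree, with a $\Z_p$-extension $k_\infty/k$ such that $X(k_\infty)$ is pseudo-isomorphic to
$$(\Lambda/T)^{l}\oplus(\Lambda/p)^{m}.$$
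In particular, $\lambda=l$ and $\mu=m$.
\end{theo}

The $\Z_p$-extensions in Theorem \ref{A} come from extensions of higher rank. Let $k$ be a CM field with maximal totally real subfield $k^+$, and let $\widetilde k/k$ be a Galois extension with group $\cG\simeq\Z_p^t$. We consider the conditions:
\begin{equation}\tag{anti}\label{anti}
\widetilde k/k^+\text{ is Galois, and complex conjugation acts on }\cG\text{ by }-1;
\end{equation}
\begin{equation}\tag{ram}\label{ram}
\text{exactly }t\text{ primes of }k\text{ ramify in }\widetilde k,\text{ and each has inertia group isomorphic to }\Z_p;
\end{equation}
\begin{equation}\tag{triv}\label{triv}
\widetilde k\text{ has no unramified cyclic extension of degree }p.
\end{equation}

\begin{theo}[Theorems \ref{odd theorem} and \ref{even theorem}]\label{B}
Let $p$ be any prime and let $t\geq1$. There exist CM fields $k$, unramified at $p$ and of arbitrarily large degree, with a $\Z_p^t$-extension $\widetilde k/k$ satisfying \eqref{anti}, \eqref{ram}, and \eqref{triv}.
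\end{theo}

Under \eqref{triv}, the $p$-class groups of all the intermediate fields can be computed inside $\cG$. This gives a more precise result when $\mu=0$:

\begin{core}\label{C}
Let $p$ be any prime, let $l\geq1$, and let $e\in\Z$. There is a $\Z_p$-extension $k_\infty/k$ with $(\lambda,\mu,\nu)=(l,0,e)$, such that the maximal unramified pro-$p$ extension of $k_\infty$ has Galois group $\Z_p^l$.
\end{core}

\subsection{Comparison to previous results}
The first $\Z_p$-extensions with $\mu>0$ were found by Iwasawa \cite{Iw73}, who used genus theory to show that $\mu$ is unbounded. Ozaki \cite{Oz04} proved that, for odd $p$, every value of $\mu$ occurs with $\lambda=0$; he also realized all finite $\Lambda$-modules as Iwasawa modules.

Every value of $\lambda$ occurs with $\mu=0$ when $p=2$, by the formulas of Ferrero \cite{Fe} and Kida \cite{Ki} for imaginary quadratic fields. Fujii, Ohgi, and Ozaki \cite{FOO} realized every value of $\lambda$ for $p=3$ and $p=5$. To our knowledge, it was not previously known for general $p$ that every value of $\lambda$ occurs, even with no condition on $\mu$, and it was not known for any $p$ that every pair $(\lambda,\mu)$ occurs.

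Our extensions are not cyclotomic, and we prove nothing about the values of $\lambda$ for cyclotomic $\Z_p$-extensions. We also do not control $\nu$ when $\mu>0$.

\subsection{Overview of the proofs}
The $p$-part of a class group is easiest to control under cyclic base change of degree $p$. Such a base change preserves $\lambda$ modulo $p-1$, because the nontrivial irreducible $\Q_p$-representation of $\Z/p$ has dimension $p-1$. We therefore use $\Z_p$-extensions that are not defined over the field from which the construction starts. If $\widetilde k/k$ is a $\Z_p^t$-extension with procyclic inertia groups, then it is unramified over a general $\Z_p$-extension inside it, and that $\Z_p$-extension has $\lambda\geq t-1$. This lower bound is well known; see \cite{Oz01,Ka} for its relation to Greenberg's generalized conjecture. Condition \eqref{triv} turns it into an equality.

To prove Theorem \ref{B} for odd $p$, we first build a CM field whose $p$-class field tower has Galois group $(\Z/p)^t$, with complex conjugation acting by $-1$. The relations that make this group abelian come from free Galois submodules of unit groups. This use of units, and of tame base change, is due to Ozaki \cite{Oz04,Oz11} and was simplified by Hajir, Maire, and Ramakrishna \cite{HMR}; we need a version compatible with complex conjugation. We then allow anticyclotomic ramification at $t$ primes above $p$, chosen so that their inertia groups lie in the Frattini subgroup. No new generators appear, and a short group-theoretic argument shows that $(\Z/p)^t$ is replaced by $\Z_p^t$. When $p=2$, the relations are supplied by the real places of $k^+$.

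To deduce Theorem \ref{A}, we follow Iwasawa \cite{Iw73} and take a cyclic extension $k'/k$ of degree $p$, ramified at $s$ primes that split completely in $\widetilde k$. The difficulty is to keep $\lambda$ from growing. We choose the local behavior of $k'$ at these primes one at a time, in the manner of the transverse conditions of \cite{MR}, so that a certain Selmer group over $\widetilde k$ stays zero. With $t+1$ further ramified primes, we arrange that the new part of the Iwasawa module is generated by classes of ramified primes, and is killed by $p$. Finally, $\mu$ is unbounded as a function of $s$ and increases by at most one at each step, so it takes every value.

\subsection*{Structure of the paper}
In \S\ref{characters section}, we collect the class field theory used to construct characters with prescribed local behavior. In \S\ref{tower section}, we prove Theorem \ref{B} for odd $p$. In \S\ref{mu section}, we construct the base change $k'/k$ and compute its Iwasawa module. Theorem \ref{A} and Corollary \ref{C} are proved in \S\ref{proof section}. The case $p=2$ of Theorem \ref{B} needs a separate argument, which is given in the appendix.

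\section{Characters with prescribed ramification}\label{characters section}
\subsection{Class field theory}
\subsubsection{}
By a \textbf{character} of a topological group $G$ we mean a continuous homomorphism $G\to\F_p$; these form a vector space $H^1(G)$. A character of a field $M$ is a character of its absolute Galois group, and we write $H^1(M)$ for the space of these. If $B$ is an abelian group, written additively or multiplicatively, then $B/p$ denotes $B\otimes\F_p$. Subgroups of profinite groups are always closed.

Let $F$ be a number field. For $\xi\in H^1(F)$ and a place $v$, we view the restriction $\xi_v\in H^1(F_v)$ as a character of $F_v^\times$. If $v$ is finite, then $\xi$ is unramified at $v$ exactly when $\xi_v$ vanishes on the unit group $U_v$. The reciprocity law reads:
\begin{equation}\label{reciprocity}
\sum_v\xi_v(a)=0\qquad\text{for all }a\in F^\times.
\end{equation}

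\subsubsection{}\label{tame}
A prime $\fr$ of $F$ is called \textbf{tame} if its norm is $1$ modulo $p$. In this case $H^1(F_\fr)$ is two-dimensional, so it contains $p$ lines other than the unramified one. The absolute inertia group at $\fr$ has a unique quotient of order $p$. This quotient is identified with $U_\fr/p$, and the decomposition group acts trivially on it. In particular, the inertia group of a tame prime in an elementary abelian $p$-extension has order at most $p$.

\subsubsection{}
If $S$ is a finite set of places containing the set $\infty$ of archimedean places, let
$$V_S(F)=\{a\in F^\times/p\,:\,\ord_v(a)\equiv0\pmod p\text{ for all }v\notin S\}.$$
This is a finite group, equal to $\cO_{F,S}^\times/p$ if $p\nmid h(F)$. It maps naturally to $U_v/p$ for each $v\notin S$. The next lemma is a form of the theorem of Gras and Munnier; see \cite[Chapter V, \S2]{Gr}.

\begin{lemma}\label{existence}
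Let $R$ be a finite set of primes disjoint from $S$. Suppose given $\psi_v\in H^1(F_v)$ for $v\in S$, and $\theta_\fr\in H^1(U_\fr)$ for $\fr\in R$. There is a character of $F$, unramified outside $S\cup R$ and with these restrictions, if and only if
$$\sum_{v\in S}\psi_v+\sum_{\fr\in R}\theta_\fr=0\quad\text{on }V_S(F).$$
\end{lemma}
\begin{proof}
The space $H^1(F)$ is dual to the compact group $(\mathbb A_F^\times/F^\times)/p$. The natural map to this group from $\prod_{v\in S}F_v^\times/p\times\prod_{v\notin S}U_v/p$ has closed image, and its kernel is the image of $V_S(F)$. The lemma follows by duality.
\end{proof}

\subsection{Auxiliary primes}
\begin{lemma}\label{chebotarev}
Let $V\subset F^\times/p$ be a finite subgroup and $\theta:V\to\F_p$ a linear form. Let $M/F$ be a finite abelian extension and $g\in\Gal(M/F)$. If $p=2$, assume that $M=F$. If $p$ is odd, assume that $F$ is unramified at $p$ and that $M\cap F(\mu_p)=F$. Then there is a set of tame primes $\fr$, of positive density, such that:
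\begin{enumerate}
\item $\fr$ is unramified in $M$, with Frobenius $g$;
\item $V$ maps to $U_\fr/p$, and $\theta$ is induced by a nonzero character $\theta_\fr$ of $U_\fr$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_V=F(\mu_p,V^{1/p})$, so that $\Gal(F_V/F(\mu_p))=\Hom(V,\mu_p)$. If $p$ is odd, then $\Gal(F(\mu_p)/F)$ acts on this group by a nontrivial character. Hence $F(\mu_p)$ is the maximal abelian subextension of $F_V/F$, and $M\cap F_V=F$. The last equality is trivial if $p=2$. Fix a generator $\zeta$ of $\mu_p$, and apply the Chebotarev density theorem to $(\zeta^\theta,g)\in\Gal(F_VM/F)$. The character $\theta_\fr$ is given by the $p$th power residue symbol at a suitable prime of $F(\mu_p)$ above $\fr$.
\end{proof}

We note that $\theta$ is allowed to be zero. Taking $V=V_S(F)$ and $\theta=-\sum_{v\in S}\psi_v$, and applying Lemma \ref{existence}, we obtain the following standard consequence (cf. \cite[\S1]{HLMR}).

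\begin{cor}\label{one prime}
Let $F$, $M$, and $g$ be as in Lemma \ref{chebotarev}, and suppose given $\psi_v\in H^1(F_v)$ for $v\in S$. There is a character of $F$ with these restrictions which is ramified at exactly one prime $\fr\notin S$. The prime $\fr$ is tame, has Frobenius $g$ in $M$, and may be chosen outside any finite set.
\end{cor}

\subsection{Two lemmas on pro-$p$ groups}
\begin{lemma}\label{stable}
Let $M$ be an algebraic extension of $\Q$, and let $M'/M$ be the extension cut out by a nonzero character $\psi$. Let $L/M$ be a Galois pro-$p$ extension containing $M'$. Suppose that $H^1(\Gal(L/M))=\F_p\psi$, and that $L/M'$ is unramified above some prime which ramifies in $M'/M$. Then $L=M'$.
\end{lemma}
\begin{proof}
An inertia group of that prime in $\Gal(L/M)$ has order $p$. It surjects onto the Frattini quotient $\Gal(M'/M)$, so it is the whole group.
\end{proof}

\begin{lemma}\label{socle}
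Let $G$ be a pro-$p$ group and $W$ a discrete $\F_p[G]$-module.
\begin{enumerate}
\item If $W^G=0$, then $W=0$.
\item If $W^G=\F_p\psi$ with $\psi\neq0$, and $W\neq W^G$, then there are $\xi\in W$ and a nonzero $\alpha\in H^1(G)$ such that $g\xi-\xi=\alpha(g)\psi$ for all $g\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is standard. For (2), take $\xi$ to lift a nonzero element of $(W/W^G)^G$.
\end{proof}

\section{Anticyclotomic extensions with trivial Iwasawa module}\label{tower section}
Throughout this section $p$ is odd, and $t\geq1$ is fixed. We write $c$ for complex conjugation and use the superscript $-$ for its $(-1)$-eigenspace. If $K$ is a CM field unramified at $p$, then $c$ acts trivially on $\cO_K^\times\otimes\Z_p$.

\subsection{The base field}
\begin{lemma}\label{base field}
There are totally real fields $F$ of arbitrarily large degree, with CM quadratic extensions $K/F$, such that $p$ splits completely in $F$, every prime of $F$ above $p$ is inert in $K$, and $p\nmid h(K)$.
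\end{lemma}
\begin{proof}
Choose $0<d<p$ such that $-d$ is not a square modulo $p$, and let $E=\Q(\sqrt{-d})$. A reduced binary quadratic form with the discriminant of $E$ has leading coefficient $a\leq\sqrt{4d/3}$, and there are at most $a$ such forms for each $a$. Hence
$$h(E)\leq 2d/3+\sqrt{d/3}<d+1\leq p.$$
So $E/\Q$ has the required properties.

Given such an extension $K/F$, we construct a larger one. We have $K\cap F(\mu_p)=F$, by considering ramification at $p$. Corollary \ref{one prime} gives a cyclic extension $F'/F$ of degree $p$, split at all places above $p\infty$, and ramified at a single tame prime which is inert in $K$. Since $p\nmid h(K)$, the characters of $K$ unramified outside this prime form a space of dimension at most one. Lemma \ref{stable}, applied to the Hilbert $p$-class field of $KF'$ as an extension of $K$, shows that $p\nmid h(KF')$.
\end{proof}

\subsubsection{}\label{wild characters}
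Fix $K/F$ as in Lemma \ref{base field}, with
$$n=[F:\Q]>t+2tp^t,$$
and fix distinct primes $v_1,\ldots,v_t$ of $K$ above $p$. Each $K_{v_i}$ is the unramified quadratic extension of $\Q_p$. Write $U_{v_i}^-$ for the minus part of the maximal pro-$p$ quotient of $U_{v_i}$; it is isomorphic to $\Z_p$. A nonzero character of $U_{v_i}^-$ vanishes on $V_\infty(K)=\cO_K^\times/p$. By Lemma \ref{existence}, it is therefore the restriction of a character $\eta_i\in H^1(K)$ ramified only at $v_i$. We fix such an $\eta_i$ for each $i$.

\subsection{A tame dihedral extension}
\begin{prop}\label{dihedral}
There exist tame primes $\fq_1,\ldots,\fq_t$ of $K$, split over $F$ and lying over distinct primes of $F$, and characters $\chi_1,\ldots,\chi_t\in H^1(K)^-$, such that:
\begin{enumerate}
\item $\chi_j$ is ramified exactly at $\fq_j$ and $c\fq_j$, and is locally trivial at $\fq_i$ for $i\neq j$;
\item $\eta_i(\Frob_{\fq_j})=\delta_{ij}$ for all $i$ and $j$;
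\item the extension $H/K$ cut out by $\chi_1,\ldots,\chi_t$ has class number prime to $p$.
\end{enumerate}
\end{prop}
\begin{proof}
We argue by induction. Suppose that $0\leq j<t$, and that the first $j$ primes and characters have been chosen so that (1) and (2) hold for them and the field $H$ they cut out has $p\nmid h(H)$. Write
$$A=\Gal(H/K)\simeq(\Z/p)^j,\qquad\Delta=\Gal(H/F)=A\rtimes\langle c\rangle,$$
where $c$ is a fixed lift of complex conjugation; it acts on $A$ by inversion. Let $S$ consist of the archimedean places of $K$ and the $2j$ primes ramified in $H$. Put $\cE=\cO_H^\times/p\subset H^\times/p$. Since $H$ is unramified at $p$, we have $\mu_p(H)=1$, and inflation-restriction identifies $(H^\times/p)^A$ with $K^\times/p$.

\setcounter{step}{0}
\begin{step}
There are $c$-invariant elements $u_0,\ldots,u_j\in\cE$ which form a basis of a free $\F_p[A]$-submodule $P$.
\end{step}
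The space $\cE$ has dimension $n|A|-1$. Its socle $\cE^A$ lies in $V_S(K)$, which has dimension $a=n-1+2j$. As $\F_p[A]$ is self-injective, $\cE$ embeds in $\F_p[A]^a$, with codimension $(2j-1)|A|+1\leq2tp^t$. The norm element $N_A$ has rank $a$ on $\F_p[A]^a$, so
$$\dim N_A\cE\geq a-2tp^t\geq t\geq j+1.$$
Choose $u_0,\ldots,u_j\in\cE$ whose norms are linearly independent. These norms are classes of units of $K$, so they are fixed by $c$. We may thus replace $u_i$ by $\frac12(1+c)u_i$ without changing them. The resulting map $\F_p[A]^{j+1}\to\cE$ is injective on the socle, hence injective.

\begin{step}
There is a linear form $\theta$ on $\cE+V_S(K)$ which vanishes on $V_S(K)^-$, and for which the map
$$\Theta:P\to\F_p[\Delta],\qquad\Theta(x)=\sum_{\delta\in\Delta}\theta(\delta^{-1}x)\,\delta$$
has cokernel of dimension at most one.
\end{step}
Let $g_1,\ldots,g_j$ be a basis of $A$, and let $g_0=1$. Define an $A$-linear map $\Theta$ by $\Theta(u_i)=(1+c)g_i$. It is $\Delta$-linear, since $c$ fixes both $u_i$ and $(1+c)g_i$. So it has the displayed form, where $\theta(x)$ is the coefficient of the identity in $\Theta(x)$. The cokernel is generated by an element $y$ with $cg_iy=-g_iy$ for $0\leq i\leq j$. Then $cy=-y$, and
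$$g_iy=-cg_iy=-g_i^{-1}cy=g_i^{-1}y.$$
As $p$ is odd, $A$ fixes $y$, and the cokernel is spanned by $y$.

Finally, $P\cap V_S(K)\subset P^A=N_AP$ is fixed by $c$. Thus $P\cap V_S(K)^-=0$, and $\theta$ extends as required.

\begin{step}
Conclusion of the induction.
\end{step}
The restrictions of $\eta_1,\ldots,\eta_t$ to $H$ are linearly independent, because $H/K$ is unramified above $p$. By Lemma \ref{chebotarev}, there is a tame prime $\fQ$ of $H$, unramified and of degree one over $\Q$, such that $\eta_i(\Frob_\fQ)=\delta_{i,j+1}$ and $\theta$ is induced by a nonzero character $\theta_\fQ$ of $U_\fQ$. Let $\fq=\fq_{j+1}$ be the prime of $K$ below $\fQ$. The prime of $F$ below $\fq$ splits completely in $H$, so $\chi_1,\ldots,\chi_j$ are locally trivial at $\fq$.

Consider the character $\theta_\fQ$ of $U_\fq=U_\fQ$ and the character $-\theta_\fQ\circ c$ of $U_{c\fq}$. Their sum on $V_S(K)$ is $\theta\circ(1-c)=0$. By Lemma \ref{existence}, they are the restrictions of a character $\chi_{j+1}$ of $K$ which is locally trivial on $S$ and ramified exactly at $\fq$ and $c\fq$. The character $\chi_{j+1}+c\chi_{j+1}$ is everywhere unramified, hence zero. This gives (1) and (2).

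Now let $\xi$ be a character of $H$ unramified outside the primes $\delta\fQ$, for $\delta\in\Delta$. Its restriction to $U_{\delta\fQ}$ is $b_\delta\cdot\theta_\fQ\circ\delta^{-1}$ for some $b_\delta\in\F_p$, and the $b_\delta$ determine $\xi$ because $p\nmid h(H)$. By (\ref{reciprocity}), $\sum_\delta b_\delta\theta(\delta^{-1}x)=0$ for all $x\in P$. By Step 2, such $\xi$ form a space of dimension at most one, which must be spanned by $\chi_{j+1}$. Let $H'/H$ be the extension cut out by $\chi_{j+1}$. Lemma \ref{stable}, applied to the Hilbert $p$-class field of $H'$ as an extension of $H$, shows that $p\nmid h(H')$.
\end{proof}

\subsection{An abelian class field tower}
From now on, $H$ is the field of Proposition \ref{dihedral}, and $A=\Gal(H/K)\simeq(\Z/p)^t$. We remove the ramification of $H/K$ by a totally real base change.

\begin{prop}\label{abelian tower}
There is a cyclic extension $k^+/F$ of degree $p$, split at all places above $p\infty$, such that the CM field $k=Kk^+$ has the following properties.
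\begin{enumerate}
\item Each $\fq_j$ is totally ramified in $k/K$.
\item The maximal unramified pro-$p$ extension of $k$ is $Hk$, and $\Gal(Hk/k)\simeq A$.
\end{enumerate}
\end{prop}
\begin{proof}
Identify $K_{\fq_j}$ with the corresponding completion of $F$. By Corollary \ref{one prime}, there is $\psi\in H^1(F)$ such that:
\begin{itemize}
\item $\psi$ is locally trivial above $p\infty$;
\item on each $K_{\fq_j}$, it is ramified and is not a multiple of $\chi_j$;
\item it is ramified at exactly one other prime $\fr$, which is tame and inert in $K$.
\end{itemize}
Let $k^+$ be the field cut out by $\psi$. Then (1) is clear, and $H\cap k=K$ by ramification at $\fr$.

By (\ref{tame}), the inertia group of $\fq_j$ or $c\fq_j$ in $\Gal(Hk/K)$ has order $p$. It maps injectively to both $\Gal(H/K)$ and $\Gal(k/K)$. Hence $Hk/k$ is unramified, and $Hk/H$ is ramified only above $\fr$. By Proposition \ref{dihedral}(1), the completion of $H$ at a prime $\fQ_j$ above $\fq_j$ is cut out by $\chi_j$ alone. It follows that $\fQ_j$ is inert in $Hk/H$.

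Let $W$ be the space of characters of $H$ unramified outside $\fr$. The group $A$ permutes the primes above $\fr$ transitively, and $p\nmid h(H)$. So an element of $W^A$ is determined by its restriction to one inertia group, and $W^A=\F_p\psi$. If $W\neq W^A$, choose $\xi$ and $\alpha$ as in Lemma \ref{socle}(2). Any $g\in A$ in the inertia group of $\fq_j$ fixes $\fQ_j$, so
$$\alpha(g)\,\psi(\Frob_{\fQ_j})=(g\xi-\xi)(\Frob_{\fQ_j})=0.$$
Thus $\alpha(g)=0$. These inertia groups generate $A$, so $\alpha=0$, a contradiction.

Therefore $W=\F_p\psi$. The maximal unramified pro-$p$ extension of $k$ is Galois over $H$, and is unramified over $H$ outside $\fr$. By Lemma \ref{stable}, it equals $Hk$.
\end{proof}

\subsection{Adding wild ramification}
\begin{thm}\label{odd theorem}
The field $k$ of Proposition \ref{abelian tower} has a $\Z_p^t$-extension satisfying \eqref{anti}, \eqref{ram}, and \eqref{triv}. In particular, Theorem \ref{B} holds for odd $p$.
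\end{thm}
\begin{proof}
For each $i$, choose one prime $w_i$ of $k$ above $v_i$. It is fixed by $c$, and $k_{w_i}=K_{v_i}$. Consider the Galois group of the maximal abelian pro-$p$ extension of $k$ unramified outside $w_1,\ldots,w_t$. Let $\cG=\Gal(\widetilde k/k)$ be its largest quotient on which $c$ acts by $-1$. Since $(\cO_k^\times\otimes\Z_p)^-=0$, class field theory gives an injection
\begin{equation}\label{inertia injects}
\bigoplus_{i=1}^tU_{w_i}^-\simeq\Z_p^t\hookrightarrow\cG,
\end{equation}
which identifies $U_{w_i}^-$ with the inertia group $I_i$ of $w_i$.

Let $L$ be the maximal unramified pro-$p$ extension of $\widetilde k$, and put $\cH=\Gal(L/k)$. Choose an inertia group $J_i\subset\cH$ above each $w_i$; it maps isomorphically onto $I_i$. Let $N$ be the normal subgroup generated by the $J_i$. Then $\cH/N\simeq A$ by Proposition \ref{abelian tower}(2).

\setcounter{step}{0}
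\begin{step}
$N$ is contained in the Frattini subgroup $\Phi(\cH)$.
\end{step}
Let $\xi\in H^1(\cH)$. It is unramified outside the $w_i$. Its restriction to $U_{w_i}$ factors through $I_i$, so it agrees there with $b_i\eta_{i,v_i}$ for some $b_i\in\F_p$. Let $h=h(K)$, and let $\pi_j\in K^\times$ generate $\fq_j^h$. By Proposition \ref{dihedral}(2) and the reciprocity law over $K$,
$$\eta_{i,v_i}(\pi_j)=-h\delta_{ij}.$$
By Proposition \ref{abelian tower}(1), $\pi_j$ lies in $V_\infty(k)$. The reciprocity law over $k$ now gives
$$0=\sum_i\xi_{w_i}(\pi_j)=-hb_j.$$
So every $b_j$ is zero, and $\xi$ vanishes on $N$.

\begin{step}
$\cH$ is abelian.
\end{step}
Let $\cH'$ be the commutator subgroup. It lies in $N$, because $A$ is abelian. The abelian group $N/[N,\cH]$ is generated by the images of the $J_i$, so it injects into $\cG$ by (\ref{inertia injects}). Since $\cH'$ has trivial image in $\cG$, Step 1 gives
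$$\cH'\subset[N,\cH]\subset[\Phi(\cH),\cH]\subset(\cH')^p[\cH',\cH].$$
In a pro-$p$ group, this forces $\cH'=1$.

By Steps 1 and 2, $\cH$ is an abelian pro-$p$ group with $t$ generators. Its quotient $\cG$ has $\Z_p$-rank at least $t$. Hence $\cH=\cG\simeq\Z_p^t$, and $L=\widetilde k$. This proves \eqref{triv}, and the other two conditions hold by construction.
\end{proof}

\section{Raising the $\mu$-invariant}\label{mu section}
\subsection{Local conditions at split primes}
\subsubsection{}\label{setup}
In this section $p$ is any prime. Let $k$ be a CM field unramified at $p$, with $r_2$ complex places. Let $\widetilde k/k$ be a $\Z_p^t$-extension satisfying \eqref{anti}, \eqref{ram}, and \eqref{triv}. We write $w_1,\ldots,w_t$ for the ramified primes and $I_1,\ldots,I_t\subset\cG$ for their inertia groups.

Fix a surjection $\chi:\cG\to\Z_p$ which is nonzero on every $I_i$, and let $k_\infty$ be the $\Z_p$-extension that it cuts out. Then $\widetilde k/k_\infty$ is unramified. By \eqref{triv}, $\widetilde k$ is the maximal unramified pro-$p$ extension of $k_\infty$. In particular,
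\begin{equation}\label{old module}
X(k_\infty)=\ker\chi\simeq(\Lambda/T)^{t-1},
\end{equation}
and the Hilbert $p$-class field of each layer $k_n$ lies in $\widetilde k$.

\subsubsection{}
For the rest of the section we also assume:
\begin{equation}\tag{deg}\label{deg}
r_2\geq1+2t+\binom t2.
\end{equation}
There are infinitely many primes of $k^+$, not above $p$, whose Frobenius in $k(\mu_p)/k^+$ is complex conjugation. They are inert in $k$, and the primes $\fl_1,\fl_2,\ldots$ of $k$ above them are tame. The Frobenius of $\fl_j$ in $\cG$ is fixed by complex conjugation, so it is trivial by \eqref{anti}. Thus each $\fl_j$ splits completely in $\widetilde k$.

Suppose given ramified characters $\psi_j\in H^1(k_{\fl_j})$ for $j\leq s$, and a finite set $R$ of tame primes of $k$ disjoint from $\{\fl_1,\ldots,\fl_s\}$. We define the Selmer group
$$W_s(R)\subset H^1(\widetilde k)$$
to consist of the characters which are unramified outside $\{\fl_1,\ldots,\fl_s\}\cup R$, and whose restriction at every prime above $\fl_j$ is a multiple of $\psi_j$, for all $j\leq s$. It is a discrete $\F_p[\cG]$-module. A $\cG$-invariant character which is unramified at one prime above $\fr$ is unramified at all of them. Hence, for any further tame prime $\fr$,
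\begin{equation}\label{one more}
\dim W_s(R\cup\{\fr\})^\cG\leq\dim W_s(R)^\cG+1.
\end{equation}

\begin{lemma}\label{lines}
The characters $\psi_1,\psi_2,\ldots$ may be chosen so that $W_s(\emptyset)=0$ for all $s\geq0$.
\end{lemma}
\begin{proof}
The case $s=0$ is \eqref{triv}. Suppose that $W_{s-1}(\emptyset)=0$. By (\ref{one more}), the space $W_{s-1}(\{\fl_s\})^\cG$ has dimension at most one, and restriction at a prime above $\fl_s$ embeds it in $H^1(k_{\fl_s})$. There are $p\geq2$ ramified lines in $H^1(k_{\fl_s})$, so we may choose a ramified $\psi_s$ outside the image. Then $W_s(\emptyset)^\cG=0$, and Lemma \ref{socle}(1) applies.
\end{proof}
We fix such a choice once and for all.

\subsection{The base change}
\begin{prop}\label{base change}
For every $s\geq0$, there exist a set $R=\{\fr_0,\ldots,\fr_t\}$ of tame primes and a character $\psi\in H^1(k)$ such that:
\begin{enumerate}
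\item each prime in $R$ is finitely decomposed in $k_\infty$;
\item $\psi$ is ramified exactly at $\{\fl_1,\ldots,\fl_s\}\cup R$, and its restriction at $\fl_j$ is $\psi_j$;
\item $W_s(R)=\F_p\psi$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $S=\{\fl_1,\ldots,\fl_s\}\cup\infty$. Let $V\subset\cO_{k,S}^\times/p$ be the common kernel of $\psi_1,\ldots,\psi_s$ and of the local reciprocity maps $U_{w_i}\to I_i/p$. Then
$$\dim V\geq(r_2-1+s)-s-t=r_2-1-t.$$
Let $Z$ be the union of the spaces $W_s(R)^\cG$ over all $R$. Suppose that $\xi\in Z$ and that $\fr\notin S$ is tame. Since $\widetilde k/k$ is unramified at $\fr$, the restriction of $\xi$ to an inertia group above $\fr$ defines a character $\xi_\fr$ of $U_\fr$, by (\ref{tame}). It does not depend on the prime above $\fr$, because $\xi$ is invariant. We obtain a linear map
$$\rho:Z\to\Hom(V,\F_p),\qquad\rho(\xi)=\sum_{\fr\notin S\text{ tame}}\xi_\fr|_V.$$

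\setcounter{step}{0}
\begin{step}
There is a subspace $V_0\subset V$ of dimension $t$ on which every $\rho(\xi)$ vanishes.
\end{step}
Suppose that $\xi\in Z$ is the restriction of a character $\xi'$ of $k$. Then $\xi'$ is a multiple of $\psi_j$ at $\fl_j$, and its restriction to $U_{w_i}$ factors through $I_i/p$. All the other primes where it ramifies are tame, and $k$ has no real places. So (\ref{reciprocity}) gives $\rho(\xi)=0$. By inflation-restriction, such $\xi$ form a subspace of $Z$ of codimension at most $\dim H^2(\cG,\F_p)=\binom t2$. Thus $\dim\rho(Z)\leq\binom t2$, and the claim follows from \eqref{deg}.

\begin{step}
There are tame primes $\fr_1,\ldots,\fr_t$, finitely decomposed in $k_\infty$, whose Frobenius elements generate $\cG$, and characters $\theta_i$ of $U_{\fr_i}$ which are linearly independent on $V_0$.
\end{step}
The primes that split completely in $k_\infty$ have density zero, so they can be avoided. If $p$ is odd, apply Lemma \ref{chebotarev} with $M$ the fixed field of $p\cG$. If $p=2$, Kummer theory identifies $H^1(\cG)$ with a subspace $B\subset k^\times/2$ of dimension $t$. Choose isomorphisms $V_0\to\F_2^t$ and $B\to\F_2^t$ which agree on $V_0\cap B$. They define a linear map $V_0+B\to\F_2^t$, and we apply Lemma \ref{chebotarev} to each of its coordinates.

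\begin{step}
Conclusion of the proof.
\end{step}
By Lemma \ref{chebotarev}, choose another tame prime $\fr_0$, finitely decomposed in $k_\infty$, and a nonzero character $\theta_0$ of $U_{\fr_0}$ such that
$$\sum_{j=1}^s\psi_j+\sum_{i=0}^t\theta_i=0\quad\text{on }V_S(k).$$
Lemma \ref{existence} now gives a character $\psi$ satisfying (2).

Let $\xi\in W_s(\{\fr_1,\ldots,\fr_t\})^\cG$, and write $\xi_{\fr_i}=b_i\theta_i$. By Step 1, $\sum b_i\theta_i$ vanishes on $V_0$, so all $b_i$ are zero. Then $\xi\in W_s(\emptyset)=0$. By (\ref{one more}), it follows that $W_s(R)^\cG=\F_p\psi$.

If (3) fails, choose $\xi\in W_s(R)$ and $\alpha\in H^1(\cG)$ as in Lemma \ref{socle}(2). For $1\leq i\leq t$, let $\tau$ be an element of an inertia group above $\fr_i$ with $\psi(\tau)\neq0$. The decomposition group acts trivially on the order $p$ quotient of this inertia group, so
$$\alpha(\Frob_{\fr_i})\,\psi(\tau)=(\Frob_{\fr_i}\xi-\xi)(\tau)=0.$$
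The elements $\Frob_{\fr_i}$ generate $\cG$, so $\alpha=0$, a contradiction.
\end{proof}

\subsection{The Iwasawa module}
\subsubsection{}\label{new field}
Fix $s$, $R$, and $\psi$ as in Proposition \ref{base change}. Let $k'/k$ be the extension cut out by $\psi$. It is ramified at a tame prime, so it is linearly disjoint from $\widetilde k/k$. Then $k'_\infty=k'k_\infty$ is a $\Z_p$-extension of $k'$, and we identify its Galois group with $\Gamma$. Let $\sigma$ generate $\Gal(k'_\infty/k_\infty)$.

Put $X'=X(k'_\infty)$. The primes above $\fl_1,\ldots,\fl_s$ split completely in $k'_\infty/k'$, so they have Frobenius elements in $X'$. Let $D\subset X'$ be the $\Lambda$-submodule that these generate.

\begin{prop}\label{structure}
There is an exact sequence of $\Lambda$-modules
$$0\to D\to X'\to(\Lambda/T)^{t-1}\to0,$$
and $D$ is killed by both $p$ and $\sigma-1$.
\end{prop}
\begin{proof}
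Write $X'/D=\Gal(L/k'_\infty)$. The field $L$ is Galois over $k$ and contains $\widetilde kk'$. The extension $L/\widetilde k$ is unramified outside $\{\fl_1,\ldots,\fl_s\}\cup R$, and its completion at any prime above $\fl_j$ is cut out by $\psi_j$. Therefore
$$H^1(\Gal(L/\widetilde k))\subset W_s(R)=\F_p\psi.$$
By Lemma \ref{stable}, $L=\widetilde kk'$. The exact sequence now follows from (\ref{old module}).

The primes above $\fl_j$ are totally ramified in $k'_\infty/k_\infty$, so $\sigma$ fixes them and acts trivially on $D$. Finally, $X'$ is the inverse limit of the $p$-class groups of the fields $k'_n=k'k_n$. If $\fL$ is a prime of $k'_n$ above $\fl_j$, then $\fL^p$ is the extension of a prime of $k_n$. That prime splits completely in $\widetilde k$, hence in the Hilbert $p$-class field of $k_n$. So its class in the $p$-class group is trivial, and $pD=0$.
\end{proof}

\subsubsection{}
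Let $\Omega=\Lambda/p\simeq\F_p[[T]]$. Let $Y_s$ be the Galois group of the maximal elementary abelian $p$-extension of $k_\infty$ unramified outside $\{\fl_1,\ldots,\fl_s\}$, and set
$$m_s=\rank_\Omega Y_s.$$
This number does not depend on $R$ or $\psi$.

\begin{lemma}\label{all values}
Each $Y_s$ is finitely generated over $\Omega$, and the sequence $(m_s)_{s\geq0}$ takes every non-negative integer value.
\end{lemma}
\begin{proof}
By (\ref{old module}), $Y_0$ is finite, so $m_0=0$. The kernel of the surjection $Y_s\to Y_{s-1}$ is generated over $\Omega$ by one inertia group above $\fl_s$, which is cyclic. Hence $Y_s$ is finitely generated and $0\leq m_s-m_{s-1}\leq1$.

It remains to show that $m_s$ is unbounded. There are $sp^n$ primes of $k_n$ above $\fl_1,\ldots,\fl_s$, all tame, and $\dim\cO_{k_n}^\times/p\leq r_2p^n$. So the ray class group of $k_n$ modulo $\fl_1\cdots\fl_s$ has $p$-rank at least $(s-r_2)p^n$. Its characters restrict to characters of $Y_s/T^{p^n}Y_s$, with a kernel of dimension at most one. Thus
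$$m_sp^n+O(1)=\dim Y_s/T^{p^n}Y_s\geq(s-r_2)p^n-1$$
as $n\to\infty$, and $m_s\geq s-r_2$.
\end{proof}

\begin{prop}\label{mu value}
The $\mu$-invariant of $X'$ is $m_s$.
\end{prop}
\begin{proof}
Let $M$ be the maximal elementary abelian $p$-extension of $k_\infty$ unramified outside $\{\fl_1,\ldots,\fl_s\}\cup R$. Only finitely many primes of $k_\infty$ lie above $R$, so $\Gal(M/k_\infty)\to Y_s$ has finite kernel. Hence $\Gal(M/k'_\infty)$ has $\Omega$-rank $m_s$.

We claim that $\Gal(M/k'_\infty)=X'/(p,\sigma-1)X'$. Every nontrivial inertia group in $\Gal(M/k_\infty)$ has order $p$ and maps onto $\langle\sigma\rangle$. So $M/k'_\infty$ is unramified, and the left side is a quotient of the right. Conversely, consider the extension of $k'_\infty$ corresponding to the right side. Its Galois group over $k_\infty$ is a central extension of $\langle\sigma\rangle$, split by an inertia group above $\fr_0$. That group is therefore elementary abelian, and the extension lies in $M$. This proves the claim.

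By Proposition \ref{structure}, both $pX'$ and $(\sigma-1)X'$ are quotients of $X'/D$, so they are finitely generated over $\Z_p$. Thus $X'$ and $X'/(p,\sigma-1)X'$ have the same $\mu$-invariant.
\end{proof}

\section{Proof of main results}\label{proof section}
\subsection{The invariants $\lambda$ and $\mu$}
\begin{proof}[Proof of Theorem \ref{A}]
Let $t=l+1$. By Theorem \ref{B}, choose $\widetilde k/k$ as in (\ref{setup}), with $[k:\Q]$ as large as we like, so that \eqref{deg} holds. By Lemma \ref{all values}, there is an $s$ with $m_s=m$. Let $k'_\infty/k'$ be the corresponding $\Z_p$-extension of (\ref{new field}).

By Propositions \ref{structure} and \ref{mu value}, $X(k'_\infty)$ is an extension of $(\Lambda/T)^l$ by a finitely generated $\Omega$-module of rank $m$. It therefore has the same localization as $(\Lambda/T)^l\oplus(\Lambda/p)^m$ at every height one prime of $\Lambda$, and the two modules are pseudo-isomorphic.
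\end{proof}

\subsection{The invariant $\nu$}
\begin{proof}[Proof of Corollary \ref{C}]
Let $t=l+1\geq2$, and keep the notation of (\ref{setup}). Choose a generator $\tau_i$ of each $I_i$. Since $h(k)$ is finite, the $\tau_i$ form a basis of an open subgroup of $\cG$, say of index $p^b$. Put $a_i=\ord_p\chi(\tau_i)$ and $\cG_n=\chi^{-1}(p^n\Z_p)$. The Hilbert $p$-class field of $k_n$ lies in $\widetilde k$, so its Galois group over $k_n$ is $\cG_n/\sum_i(I_i\cap\cG_n)$. For $n\geq\max a_i$, this gives
$$\ord_ph(k_n)=b+\sum_{i=1}^t(n-a_i)-n=ln+b-\sum_{i=1}^ta_i.$$

Choose a surjection $\chi_0:\cG\to\Z_p$ which vanishes on $\tau_t$ and on no other $\tau_i$, and a homomorphism $\chi_1:\cG\to\Z_p$ with $\chi_1(\tau_t)\neq0$. Take $\chi=\chi_0+p^a\chi_1$. For large $a$, the numbers $a_1,\ldots,a_{t-1}$ and $a_t-a$ do not depend on $a$. Hence every sufficiently negative integer occurs as $\nu$, with $\lambda=l$ and $\mu=0$.

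Replacing the base field $k$ by $k_j$ increases $\nu$ by $lj$, by (\ref{formula}). So every integer occurs as $\nu$. In all cases, the maximal unramified pro-$p$ extension of $k_\infty$ is $\widetilde k$, with Galois group $\Z_p^l$.
\end{proof}

\appendix
\section{Anticyclotomic extensions for $p=2$}
\subsection{The base field}
\subsubsection{}
In this appendix $p=2$. Let $\eta$ be the unique nonzero character of $\Z_2^\times$ with $\eta(3)=0$; it satisfies $\eta(-1)\neq0$. If $v$ is a place with completion $\Q_2$, we write $\eta_v$ for the corresponding character of $U_v$.

Let $F$ be a totally real field in which $2$ splits completely. We consider two subspaces of $H^1(F)$:
\begin{itemize}
\item $W_\infty(F)$ consists of the characters unramified at all finite places;
\item $W_2(F)$ consists of the characters which are trivial at the real places, unramified at the odd primes, and multiples of $\eta_v$ on $U_v$ for all $v|2$.
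\end{itemize}

\begin{lemma}\label{even base}
There are totally real fields $F$ of arbitrarily large degree in which $2$ splits completely and $3$ is inert, and such that $W_\infty(F)=W_2(F)=0$.
\end{lemma}
\begin{proof}
The field $\Q$ has these properties. Given such an $F$, Corollary \ref{one prime} gives a quadratic extension $F'/F$ which is split above $2\infty$, inert above $3$, and ramified at a single odd prime $\fr$. Let $\bullet$ be either $\infty$ or $2$, and let $L/F'$ be the extension cut out by $W_\bullet(F')$. It is Galois over $F$, and $L/F'$ is unramified above $\fr$. A character of $\Gal(L/F)$ which is unramified at $\fr$ lies in $W_\bullet(F)=0$. So $H^1(\Gal(L/F))$ is one-dimensional, and $L=F'$ by Lemma \ref{stable}.
\end{proof}

\subsubsection{}\label{even data}
Fix $t\geq1$, and fix $F$ as in Lemma \ref{even base} with $n=[F:\Q]\geq t+2^t$. Since $W_\infty(F)=0$, the narrow class number of $F$ is odd. Thus the signature map identifies $V_\infty(F)=\cO_F^\times/2$ with $\F_2^n$.

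Fix distinct primes $v_1,\ldots,v_t$ above $2$. Since $W_2(F)=0$, Lemma \ref{existence} shows that the forms $\eta_{v_i}$ are linearly independent on $\F_2^n$. They are already independent on some coordinate subspace of dimension $t$, and the other $n-t\geq2^t$ coordinates may then be prescribed freely. We may therefore choose units $u_1,\ldots,u_t$ such that:
\begin{itemize}
\item $\eta_{v_i}(u_j)=\delta_{ij}$;
\item as $v$ runs over the real places, the vector of signs of $(u_1,\ldots,u_t)$ at $v$ takes all $2^t$ values.
\end{itemize}

By Corollary \ref{one prime}, choose characters $\chi_1,\ldots,\chi_t$ of $F$ such that $\chi_j$ is locally trivial above $6$, is nontrivial at exactly those real places where $u_j<0$, and is ramified at a single finite prime $\fq_j$. We take the $\fq_j$ to be distinct. If $\chi_j$ cuts out $F(\sqrt{\beta_j})$, put $\pi_j=u_j\beta_j$. Then $\pi_j$ is totally positive, has even valuation away from $\fq_j$, and agrees with $u_j$ up to squares at each $v|2$.

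Finally, by Corollary \ref{one prime} again, choose a quadratic extension $k^+/F$ which is split above $2\infty$, inert above $3$, and ramified exactly at $\fq_1,\ldots,\fq_t$ and one more odd prime.

\begin{lemma}\label{genus}
The space $W_\infty(k^+)$ has dimension at most $t$, and it contains the restrictions of $\chi_1,\ldots,\chi_t$.
\end{lemma}
\begin{proof}
The second assertion follows from (\ref{tame}). For the first, let $M/k^+$ be the extension cut out by $W_\infty(k^+)$. Since $F$ has odd narrow class number, $\Gal(k^+/F)$ acts by $-1$ on the $2$-part of the narrow class group of $k^+$, and so trivially on $\Gal(M/k^+)$. Hence $\Gal(M/F)$ is abelian. As $W_\infty(F)=0$, it is generated by the inertia groups of the $t+1$ ramified finite primes, each of order $2$. Thus $[M:k^+]\leq2^t$.
\end{proof}

\subsection{Relations from the real places}
\begin{thm}\label{even theorem}
The CM field $k=k^+(\sqrt{-3})$ has a $\Z_2^t$-extension satisfying \eqref{anti}, \eqref{ram}, and \eqref{triv}. In particular, Theorem \ref{B} holds for $p=2$.
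\end{thm}
\begin{proof}
Choose one prime $w_i$ of $k^+$ above each $v_i$. It is inert in $k$, and we also write $w_i$ for the prime of $k$ above it. Consider the Galois group of the maximal abelian pro-$2$ extension of $k$ unramified outside the $w_i$. Let $\cG=\Gal(\widetilde k/k)$ be its largest torsion-free quotient on which complex conjugation acts by $-1$. After tensoring with $\Q_2$, the local units at each $w_i$ have a one-dimensional minus part, and the global units have none. So $\cG\simeq\Z_2^t$ by class field theory, and \eqref{anti} and \eqref{ram} hold.

Let $L$ be the maximal unramified pro-$2$ extension of $\widetilde k$. Consider the pro-$2$ groups
$$\cH=\Gal(L/k^+),\qquad\cD=\Gal(\widetilde k/k^+)=\cG\rtimes\{\pm1\}.$$
We must show that the surjection $\cH\to\cD$ is injective.

\setcounter{step}{0}
\begin{step}
We have $H^1(\cH)=H^1(\cD)$, and this space has dimension $t+1$.
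\end{step}
Clearly $\dim H^1(\cD)=t+1$. There is only one prime of $k^+$ above $3$, so the characters of $\cH$ unramified there form a subspace of codimension at most one. By Lemma \ref{genus}, it suffices to show that any such character $\xi$ lies in $W_\infty(k^+)$. Its only possible ramification at finite places is at the $w_i$.

On the units of $k_{w_i}$, the character $\xi_{w_i}\circ N_{k/k^+}$ factors through the local reciprocity map to the inertia group in $\cG$. The unit $-3$ is fixed by complex conjugation, so it has trivial image in $\cG$. As $\cG$ is torsion-free, so does $\sqrt{-3}$. The norm of $\sqrt{-3}$ is $3$, and hence $\xi_{w_i}(3)=0$. Therefore $\xi_{w_i}$ agrees with $b_i\eta$ on $\Z_2^\times$, for some $b_i\in\F_2$.

The element $\pi_j$ of (\ref{even data}) is totally positive and lies in $V_\infty(k^+)$. By (\ref{reciprocity}),
$$0=\sum_i\xi_{w_i}(\pi_j)=\sum_ib_i\eta_{v_i}(u_j)=b_j.$$
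So $\xi\in W_\infty(k^+)$, as required.

\begin{step}
Every element of $\cD\smallsetminus\cG$ is the image of an element of order $2$ in $\cH$.
\end{step}
The set $\cD\smallsetminus\cG$ consists of $2^t$ conjugacy classes, indexed by $\cG/2\cG$. By Lemma \ref{genus}, each $\chi_j$ is everywhere unramified over $k$. It is therefore a character of $\cH$, and by Step 1 a character of $\cD$. By the choice of the $u_j$, the vector $(\chi_1,\ldots,\chi_t)$ takes all $2^t$ values on complex conjugations. So the images of the complex conjugations in $\cH$ meet, and hence fill, all $2^t$ conjugacy classes.

\begin{step}
Conclusion of the proof.
\end{step}
If $\cH\to\cD$ is not injective, then $\cH$ has a quotient $\cE$ which is a central extension of $\cD$ by $\Z/2$. Let $\cE_0\subset\cE$ be the preimage of $\cG$. By Step 2, each element of $\cD\smallsetminus\cG$ has a lift of order $2$ in $\cE$. The kernel is central of order $2$, so both lifts have order $2$.

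Thus every element of $\cE\smallsetminus\cE_0$ is an involution. Any such element acts on $\cE_0$ by inversion, so $\cE_0$ is abelian, and $\cE_0\simeq\Z_2^t\times\Z/2$. It follows that $\dim H^1(\cE)=t+2$, which contradicts Step 1. Hence $L=\widetilde k$, and \eqref{triv} holds.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Fe} B. Ferrero. The cyclotomic $\Z_2$-extension of imaginary quadratic fields. \emph{Amer. J. Math.}, 102:447--459, 1980.

\bibitem{FOO} S. Fujii, Y. Ohgi, and M. Ozaki. Construction of $\Z_p$-extensions with prescribed Iwasawa $\lambda$-invariants. \emph{J. Number Theory}, 118:200--207, 2006.

\bibitem{Gr} G. Gras. \emph{Class Field Theory: From Theory to Practice}. Springer, 2003.

\bibitem{HLMR} F. Hajir, M. Larsen, C. Maire, and R. Ramakrishna. On tamely ramified infinite Galois extensions. arXiv:2401.05927, 2024.

\bibitem{HMR} F. Hajir, C. Maire, and R. Ramakrishna. On Ozaki's theorem realizing prescribed $p$-groups as $p$-class tower groups. \emph{Algebra Number Theory}, 18:771--786, 2024.

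\bibitem{Iw59} K. Iwasawa. On $\Gamma$-extensions of algebraic number fields. \emph{Bull. Amer. Math. Soc.}, 65:183--226, 1959.

\bibitem{Iw73} K. Iwasawa. On the $\mu$-invariants of $\Z_\ell$-extensions. In \emph{Number Theory, Algebraic Geometry and Commutative Algebra, in honor of Y. Akizuki}, pages 1--11. Kinokuniya, 1973.

\bibitem{Ka} T. Kataoka. A consequence of Greenberg's generalized conjecture on Iwasawa invariants of $\Z_p$-extensions. \emph{J. Number Theory}, 172:200--233, 2017.

\bibitem{Ki} Y. Kida. On cyclotomic $\Z_2$-extensions of imaginary quadratic fields. \emph{T\^ohoku Math. J.}, 31:91--96, 1979.

\bibitem{MR} B. Mazur and K. Rubin. Kolyvagin systems. \emph{Mem. Amer. Math. Soc.}, 168(799), 2004.

\bibitem{Oz01} M. Ozaki. Iwasawa invariants of $\Z_p$-extensions over an imaginary quadratic field. In \emph{Class Field Theory: Its Centenary and Prospect}, Adv. Stud. Pure Math. 30, pages 387--399. Math. Soc. Japan, 2001.

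\bibitem{Oz04} M. Ozaki. Construction of $\Z_p$-extensions with prescribed Iwasawa modules. \emph{J. Math. Soc. Japan}, 56:787--801, 2004.

\bibitem{Oz11} M. Ozaki. Construction of maximal unramified $p$-extensions with prescribed Galois groups. \emph{Invent. Math.}, 183:649--680, 2011.

\bibitem{Wa} L. C. Washington. \emph{Introduction to Cyclotomic Fields}. Second edition. Springer, 1997.
\end{thebibliography}

\end{document}
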